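\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\rank}{\operatorname{rank}}

\title{Locally flat flexible curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which arrangements of ovals in the real projective plane are realised by locally flat flexible curves of type~II, when the degree is an odd prime power, and when the degree is even and the genus exceeds the number of ovals by at least two. The inequalities of Harnack, Petrovsky, Arnold and Viro--Zvonilov turn out to be the only prohibitions. In particular, the B\'ezout bound on the depth of a nest fails for these curves in every degree $m\geq 7$.
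\end{abstract}

\maketitle

\section{Introduction}

Given a degree $m$, the first part of Hilbert's sixteenth problem asks for the isotopy types of the real loci of nonsingular real plane curves of degree $m$. The answer is known only for $m\leq 7$. Many of the known prohibitions use nothing but the topology of the complex locus and its conjugation. Viro singled these out by introducing \emph{flexible curves}: smooth conjugation-invariant surfaces in $\CP$ that have the homology class and genus of an algebraic curve, and that meet $\RP$ as an algebraic curve does~\cite{Viro}. This raises a second classification problem. Which arrangements of ovals come from flexible curves, and is the known list of topological prohibitions complete?

For $m\leq 6$ the flexible and algebraic classifications agree; see~\cite{Viro,DK}. In higher degrees, the constructions known to us are algebraic or pseudoholomorphic (see e.g.~\cite{Orevkov}), and they leave a wide gap. For instance, their nests have depth at most $m/2$, whereas the classical inequalities allow depth about $m^2/4$.

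This article studies the problem for locally flat surfaces. For curves of type~II, we solve it in every odd prime power degree (Theorem~\ref{thm:odd}), and in every even degree below the range where congruences such as Marin's come into play (Theorem~\ref{thm:even}).

The strategy is that of Conway, Orson and Pencovitch~\cite{COP}, who build on work of Lee and Wilczy\'nski~\cite{LW90,LW93,LW97}. One first constructs the surface after adding copies of $S^2\times S^2$. One then uses signature inequalities to find a hyperbolic summand in the equivariant intersection form, and removes it by Freedman's theorem. We carry this out in the quotient by complex conjugation. There the relevant group is not abelian and the form may be degenerate, so the splitting theorem of Lee and Wilczy\'nski does not apply and we prove a substitute.

\subsection{Flexible curves of odd degree}

Write $c$ for complex conjugation and set $g:=\frac12(m-1)(m-2)$. Fix an invariant tubular neighbourhood $\nu$ of $\RP\subset\CP$. Multiplication by $i$ identifies it with the disc bundle of $T\RP$.

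A \emph{scheme of degree $m$} is a closed $1$-manifold $\Sigma\subset\RP$ that consists of $\ell\geq0$ two-sided circles, the \emph{ovals}, together with a one-sided circle if $m$ is odd. An oval is \emph{nonempty} if the disc it bounds contains another oval. The $\ell+1$ components of $\RP\sm\Sigma$ are called \emph{regions}.

\begin{definition}\label{def:flexible}
A \emph{locally flat flexible curve} of degree $m$ with real part $\Sigma$ is a closed, connected, oriented, locally flat surface $A\subset\CP$ such that
\begin{enumerate}
\item $A$ has genus $g$ and represents $m$ times the class of a line;
\item $c(A)=A$;
\item $A\cap\nu$ is the disc bundle of $T\Sigma$.
\end{enumerate}
It is of \emph{type~II} if $A\sm\Sigma$ is connected, and \emph{simple} if $\pi_1(\CP\sm(A\cup\RP))$ is abelian.
\end{definition}

The third condition is a normal form for Viro's condition on tangent planes. Our first main result is the following.

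\begin{theorem}\label{thm:odd}
Let $m\geq7$ be odd and let $\Sigma$ be a scheme of degree $m$ with $\ell$ ovals. The following are equivalent:
\begin{itemize}
\item $\Sigma$ is the real part of a simple locally flat flexible curve of degree $m$ and type~II.
\item $\ell\leq g-1$, and $\Sigma$ has fewer than $\frac14(m-3)^2$ nonempty ovals.
\end{itemize}
If $m$ is a prime power, the equivalence also holds with the word ``simple'' removed.
\end{theorem}

The first inequality is Harnack's bound for curves of type~II. The second is the type~II form of the inequality of Viro and Zvonilov~\cite{VZ}. What is new is that they suffice.

\subsection{Flexible curves of even degree}

Let $m=2d$. Write $B_+$ for the union of the regions that lie inside an odd number of ovals, and $B_-$ for the union of the others. Exactly one region is nonorientable, and it lies in $B_-$. We call every orientable region \emph{essential}, and we call the nonorientable region essential if $d$ is odd.

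\begin{theorem}\label{thm:even}
Let $m=2d\geq4$ and let $\Sigma$ be a scheme of degree $m$ with $\ell\leq g-2$ ovals. The following are equivalent:
\begin{itemize}
\item $\Sigma$ is the real part of a locally flat flexible curve of degree $m$ and type~II.
\item For both signs, the essential regions $R\subset B_\pm$ satisfy
\begin{align}
\#\{R\mid\chi(R)\leq0\}&\leq\tfrac12(d-1)(d-2),\label{eq:Arnold}\\
\#\{R\mid\chi(R)\geq0\}&\leq\tfrac32d(d-1)+\chi(B_\pm).\label{eq:Petrovsky}
\end{align}
\end{itemize}
The curve can be chosen to be simple.
\end{theorem}

These are the type~II forms of Arnold's inequalities and of his strengthening of Petrovsky's inequalities~\cite{Petrovsky,Arnold}. Again the new implication is their sufficiency.

\begin{remark}
The theorems leave several cases open. They do not produce smooth surfaces, so Viro's problem in the smooth category is not settled here. They do not classify curves of type~I, which include the maximal curves: there the complement of $A\cup\RP$ has infinite first homology, and our splitting theorem needs a finite group. Nor do they cover even degree with $\ell\geq g-1$, or the necessity of the bound on nonempty ovals for nonsimple curves whose odd degree is not a prime power.
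\end{remark}

\subsection{Examples}

A \emph{nest of depth $n$} is a chain of $n$ ovals, each inside the previous one. A line through the innermost oval shows that $n\leq m/2$ for an algebraic curve.

\begin{corollary}\label{cor:nest}
For every $m\geq7$ there is a locally flat flexible curve of degree $m$ with a nest of depth $\lfloor\frac14(m-3)^2\rfloor>m/2$.
\end{corollary}

\begin{proof}
Take $\Sigma$ to have no ovals besides the nest. For $m$ odd, the innermost oval is empty and Theorem~\ref{thm:odd} applies. For $m=2d$, the depth is $2q$ with $q=\frac12(d-1)(d-2)$, and $2q=g+1-d^2\leq g-2$. The set $B_+$ consists of $q$ annuli. The set $B_-$ consists of a M\"obius band, $q-1$ annuli and a disc. Hence \eqref{eq:Arnold} and \eqref{eq:Petrovsky} hold.
\end{proof}

\begin{example}
In degree $7$, the real parts of locally flat flexible curves of type~II are exactly the schemes with at most $14$ ovals, at most three of which are nonempty. These include a nest of depth four, and a pair of disjoint nests of depth two. B\'ezout's theorem forbids both.
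\end{example}

\begin{remark}
Viewing a real curve as a surface bounded by a link in the boundary of $\nu/c$ is Gilmer's approach to prohibitions~\cite{Gilmer92}. Topological surgery on the quotient $\CP/c$ was used by Finashin, Kreck and Viro~\cite{FKV} for a different purpose. That locally flat surfaces in $\CP$ can be more efficient than algebraic curves goes back to Rudolph~\cite{Rudolph} and Lee--Wilczy\'nski~\cite{LW97}; see~\cite{Pencovitch} for surfaces with boundary.
\end{remark}

\subsection*{Organisation}
Section~\ref{sec:stable} realises schemes stably. Section~\ref{sec:splitting} proves the splitting theorem. Section~\ref{sec:signature} computes ranks and signatures, proves that the inequalities are necessary, and verifies the hypotheses of the splitting theorem. Section~\ref{sec:main} removes the stabilisations and concludes.

\subsection*{Conventions}
We write $\Z_n$ for the cyclic group of order $n$ and $\widehat\Z_p$ for the $p$-adic integers. For a complex hermitian form, possibly degenerate, $b^\pm$ is the maximal dimension of a $\pm$-definite subspace. Locally flat surfaces have normal bundles~\cite[Section~9.3]{FQ}, and the $G$-signature theorem applies to their branched covers~\cite[Chapter~14B]{Wall}.

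\section{Stable realisation}\label{sec:stable}

The goal of this section is to realise a scheme after stabilising $\CP$ equivariantly. Only the bound on the number of ovals is needed for this.

\begin{notation}\label{not:main}
Let $\wt W$ be the closure of $\CP\sm\nu$. It is a disc bundle over the conic $C=\{x^2+y^2+z^2=0\}$, and $C\cdot C=4$. Conjugation acts freely on it. Set
\[
W:=\wt W/c,\qquad W_k:=W\#^k(S^2\times S^2).
\]
The double cover $\wt W_k$ is simply-connected and has even intersection form. The manifold $N_k:=\wt W_k\cup\nu=\CP\#^{2k}(S^2\times S^2)$ carries an involution, still called $c$, with fixed set $\RP$.

A \emph{curve over $\Sigma$} in $N_k$ is a closed, oriented, invariant, locally flat surface $A$ that represents $m$ times the class of a line, satisfies Definition~\ref{def:flexible}(3), and has $A\sm\Sigma$ connected. Its genus is arbitrary. We write
\begin{itemize}
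\item $F:=(A\cap\wt W_k)/c\subset W_k$, and $X$ for the exterior of $F$ in $W_k$;
\item $\wt X$ for the double cover of $X$, which is the exterior of $A\cup\RP$ in $N_k$;
\item $Z$ for the exterior of $A$ in $N_k$.
\end{itemize}
Since $c$ reverses the orientation of $A$, a loop in $F$ lifts to a loop exactly when it is two-sided. Hence $F$ is connected and nonorientable. If $A$ has genus $g$, then $\chi(F)=1-g$, so $F$ has
\begin{equation}\label{eq:crosscaps}
h=g-\ell\ \text{ crosscaps for $m$ odd},\qquad h=g+1-\ell\ \text{ crosscaps for $m$ even}.
\end{equation}
\end{notation}

\subsection{The group of a curve}

A vector field along a subset of $\RP$ pushes that subset into $\nu$, by way of our identification of $\nu$ with a disc bundle.

\begin{lemma}\label{lem:monodromy}
Let $A$ be a curve over $\Sigma$.
\begin{enumerate}
\item $H_1(\wt X)\cong\Z_{2m}$ is generated by a meridian $\mu$ of $A$.
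\item The meridian of each region has class $m\mu$.
\item Let $\gamma$ be a simple closed curve in a region. If $\gamma$ is two-sided, its tangent and normal push-offs have class $m\mu$. If it is one-sided, the class $t$ of its tangent push-off satisfies $2t=m\mu$.
\item The quotient of $\pi_1(X)$ by the commutator subgroup of $\pi_1(\wt X)$ is
\[
G:=\langle\mu,r\mid\mu^{2m}=1,\ r^2=\mu^m,\ r\mu r^{-1}=\mu^{-1}\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $A\cap\wt W_k$ is connected, $H_2(\wt W_k,\wt X)\cong\Z$. The map $H_2(\wt W_k)\to\Z$ is intersection with $A$. It sends $C$ to $2m$ and vanishes on the stabilising summands. This gives (1).

Take a real conic whose real locus is a small circle in the given region. It has intersection number $2m$ with $A$. Its two halves are interchanged by $c$, so each contributes $m$. A half, with a collar removed, is a disc in $\wt W_k$ bounded by the tangent push-off of the small circle. This push-off is homologous in $\wt X$ to a meridian of the region, which gives (2).

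A two-sided $\gamma$ bounds a disc $\Delta\subset\RP$. Choose a vector field on $\Delta$ that is transverse to $\gamma$ and to the ovals in $\Delta$, with nondegenerate zeros. The pushed disc misses $A$ and meets $\RP$ an odd number of times. So the normal push-off has class $m\mu$, and the tangent push-off is homotopic to it. For one-sided $\gamma$, apply this to the boundary of a M\"obius band around $\gamma$. This gives (3).

Finally, let $r$ be a meridian of a region in the quotient. Then $r^2=\mu^m$ by (2). Since $c$ preserves the orientation of $N_k$ and reverses that of $A$, it inverts $\mu$.
\end{proof}

\subsection{A curve of large genus}

\begin{lemma}\label{lem:initial}
For every scheme $\Sigma$ of degree $m$, there is a smooth curve over $\Sigma$ in $\CP$ whose genus $g'$ satisfies $g'\geq g$ and $g'\equiv g\bmod2$.
\end{lemma}

\begin{proof}
Conjugation lifts to the line bundle $\mathcal O(m)$. Choose a section $\varphi$ of its real part over $\RP$ that vanishes transversely along $\Sigma$, and extend it over $\nu$ by
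\[
s(x,y)=\varphi(x)+i\nabla_y\varphi(x).
\]
This equivariant section vanishes transversely along the disc bundle of $T\Sigma$. Since $c$ acts freely on $\wt W$, it extends to an equivariant section over $\CP$ transverse to zero. The zero set is an invariant oriented surface of degree $m$, and it has the complex orientation along $\Sigma$. Add conjugate pairs of tubes in $\wt W$, respecting orientations, until the complement of $\Sigma$ is connected and the genus $g'$ is at least $g$. Call the result $A$.

For the parity we count complex points, as in~\cite{Lai}. The self-dual parts of the oriented tangent planes of $A$ define a section $\tau$, over $A$, of the sphere bundle $S(\Lambda^+)$. Let $\kappa$ be the section given by the normalised K\"ahler form. The vertical tangent bundle of $S(\Lambda^+)$ has Euler class $c_1(\CP)+2\operatorname{PD}[-\kappa]$. Its pullback by $\tau$ has Euler number $\chi(A)+A\cdot A$. Hence
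\[
2-2g'+m^2=3m+2n,
\]
where $n$ is the intersection number of $\tau$ with $-\kappa$. That is, $n=g-g'$.

We have $\tau=\kappa$ along $\Sigma$, and $\tau\circ c=-c_*\circ\tau$. The map $-c_*$ preserves the section $-\kappa$ and reverses the orientation of the fibres, while $c$ reverses the orientation of $A$. After an equivariant perturbation, the intersection points therefore come in conjugate pairs of equal sign. So $n$ is even.
\end{proof}

\subsection{Stable surgery}

We now lower the genus, following the method of~\cite[Section~2]{COP} and~\cite{FK,LW90}.

\begin{lemma}\label{lem:surgery}
Let $A\subset N_k$ be a smooth curve over $\Sigma$, and let $\delta\subset X$ be an embedded loop with trivial image in $G$. Then $\delta$ can be framed so that surgery on it turns $W_k$ into $W_{k+1}$, and $A$ into a curve over $\Sigma$ in $N_{k+1}$.
\end{lemma}

\begin{proof}
The loop lifts to a nullhomologous loop in $\wt X$. The lift bounds an immersed disc in $\wt W_k$, whose intersection number with $A$ is a multiple of $2m$. Add copies of $\pm C$ to make this number zero. Project the disc to $W_k$ and push its double points across $\delta$, obtaining an embedded disc $D$.

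Frame $\delta$ using $D$. The surgery then takes place in a ball around $D$ and adds a summand $S^2\times S^2$. The homology of this summand is generated by the belt sphere and by the union of $D$ with a core of the surgery. The lifts of both have intersection number zero with $A$, so $A$ still represents $m$ times the class of a line.
\end{proof}

\begin{proposition}\label{prop:stable}
Suppose that either $m\geq7$ is odd and $\ell\leq g-1$, or $m$ is even and $\ell\leq g-2$. Then for some $k\geq1$ there is a smooth curve over $\Sigma$ in $N_k$ of genus $g$ with $\pi_1(X)=G$.
\end{proposition}

\begin{proof}
Start with the curve from Lemma~\ref{lem:initial}. We show that if its genus exceeds $g$, then the genus can be lowered by two after stabilising. In this situation $F$ has at least $h+2$ crosscaps, where $h$ is given by~\eqref{eq:crosscaps}.

All intersection numbers in $\wt W_k$, including those with $A$, are even on closed classes. So $A\cap\wt W_k$ is characteristic, and its first homology mod~$2$ carries the quadratic form $q$ of Freedman and Kirby~\cite{FK}. Recall that $q(\gamma)$ is the sum mod~$2$ of the framing obstruction of a disc bounded by $\gamma$ and the number of interior intersections of that disc with $A$.

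We claim that $F$ contains a two-sided simple closed curve $\gamma$, with connected nonorientable complement, whose lifts have $q=0$. If $h\geq3$, then $F$ contains an orientable subsurface of genus two with nonorientable complement. This subsurface lifts to $A$, and a quadratic form on $(\Z_2)^4$ has a nonzero isotropic vector. The claim follows in this case.

If $h\leq2$, then $m$ is odd and $\ell\geq g-2>0$, so there is an empty oval. Now $A$ is characteristic in $N_k$, so $q$ can be computed with discs in $N_k$. The disc in $\RP$ bounded by the empty oval meets $A$ only along its boundary, and its framing obstruction is its Euler characteristic, up to sign. Thus $q=1$ on this oval. Choose a twice-punctured torus in $F$ with nonorientable complement, one of whose boundary circles corresponds to the oval. Take a nonseparating curve in it. Either this curve or its band sum with that boundary circle has $q=0$. This proves the claim.

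Push $\gamma$ off $F$. By adding meridians, arrange that the push-off has trivial image in $G$, and apply Lemma~\ref{lem:surgery} to it. Now $\gamma$ bounds an embedded disc whose interior misses $F$. Its framing obstruction is even because $q=0$. Stabilise once more and tube the disc into an embedded sphere of suitable even square in the new $S^2\times S^2$, so that the obstruction vanishes. Ambient surgery along this disc lowers the genus of $A$ by two. It preserves the homology class and leaves $F$ connected and nonorientable.

Once the genus is $g$, apply Lemma~\ref{lem:surgery} to finitely many normal generators of the kernel of $\pi_1(X)\to G$. Stabilise once more if needed to ensure $k\geq1$.
\end{proof}

\section{A splitting theorem}\label{sec:splitting}

This section gives conditions for a hermitian form over $\Lambda:=\Z[G]$ to contain $k$ hyperbolic planes. The proof is local-to-global. Such arguments go back to Eichler and Kneser; compare~\cite{LW93,HK} for forms over group rings and~\cite{CTX} for integral points on homogeneous spaces.

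\subsection{Statement}

Write $I$ for the kernel of $\Lambda\to\Z[G/\langle\mu\rangle]=\Z[\Z_2]$. A \emph{$k$-frame} in a hermitian form $(L,\lambda)$ consists of elements $x_1,\dots,x_k,y_1,\dots,y_k$ with
\[
\lambda(x_i,x_j)=0=\lambda(y_i,y_j),\qquad\lambda(x_i,y_j)=\delta_{ij}.
\]
Let $\F$ be $\C$ or $\overline\F_p$. We call a simple $\F[G]$-module $S$ \emph{moving} if $\mu$ acts nontrivially on it. The form $\lambda$ induces a pairing $\lambda_S$ between $L\otimes_\Lambda S$ and $L\otimes_\Lambda S^*$. When $\F=\C$ we view it as a hermitian form. Given $k$, the \emph{excess} of $S$ is
\[
e(S):=\rank\lambda_S-2k\dim S.
\]

\begin{theorem}\label{thm:splitting}
Let $(L,\lambda)$ be a hermitian form on a finitely generated $\Lambda$-module, and let $k\geq1$. Suppose that:
\begin{enumerate}
\item for every $x\in L$ there is an $a\in\Lambda$ with $\lambda(x,x)=a+\overline a$;
\item there is a surjective $\Lambda$-map $\pi\colon L\to\Z[\Z_2]^{2k}$ that carries $\lambda\bmod I$ to the hyperbolic form;
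\item $e(S)\geq1$ for every moving $S$, in every characteristic;
\item $b^\pm(\lambda_S)\geq k\dim S$ for every complex moving $S$;
\item $e(S)\geq3$ for every complex moving $S$, except possibly for one character $\varepsilon\colon G\to\{\pm1\}$.
\end{enumerate}
Then $L$ contains a $k$-frame.
\end{theorem}

\subsection{Local frames}

For tuples $x,y\in L^k$, write $\lambda(x,y)$ for their Gram matrix and $*$ for the conjugate transpose.

\begin{lemma}\label{lem:Newton}
Let $R$ be an involution-invariant ring factor of $\widehat\Z_p[G]$, and let $\mathfrak a$ be an invariant ideal contained in its Jacobson radical. Suppose that $x,y\in(L\otimes_\Lambda R)^k$ satisfy
\[
\lambda(x,y)\equiv1\bmod\mathfrak a,\qquad\lambda(x,x)=\alpha+\alpha^*,\qquad\lambda(y,y)=\beta+\beta^*
\]
with $\alpha,\beta\in M_k(\mathfrak a)$. Then $(x,y)$ is congruent to a $k$-frame modulo $\mathfrak a$.
\end{lemma}

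\begin{proof}
Multiply $y$ by a matrix congruent to $1$ so that $\lambda(x,y)=1$. Replacing $x$ by $x-\alpha y$ then replaces $\alpha$ by $\alpha\beta\alpha^*$. Repeat these two steps. The process converges $p$-adically to a pair with $\lambda(x,x)=0$ and $\lambda(x,y)=1$. Finally replace $y$ by $y-\beta x$.
\end{proof}

\begin{proposition}\label{prop:local}
Under hypotheses (1)--(3), for every prime $p$ the module $L_p:=L\otimes\widehat\Z_p$ contains a $k$-frame that $\pi$ maps to the standard frame.
\end{proposition}

\begin{proof}
Let $f_0$ be the averaging idempotent of the prime-to-$p$ part of $\langle\mu\rangle$. It splits $\widehat\Z_p[G]$ as $R_0\times R_1$, with $R_0=f_0\widehat\Z_p[G]$. The map $\pi$ vanishes on $L\otimes R_1$, and we treat the two factors separately.

In $R_0$, the element $\mu$ generates a normal $p$-subgroup, so $IR_0$ lies in the radical. Lift the standard frame to $(x,y)$ in $L$. By (1), we can write $\lambda(x_i,x_i)=a+\overline a$. This maps to zero in $\Z[\Z_2]$, where the involution is trivial, so $a\in I$. The same holds for the $y_i$, and the remaining Gram entries are correct modulo $I$. So Lemma~\ref{lem:Newton} applies with $\mathfrak a=IR_0$.

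Let $J$ be the radical of $R_1$. The element $a$ in (1) is unique modulo elements $b-\overline b$, so $x\mapsto a$ is a quadratic refinement of $\lambda$. By Lemma~\ref{lem:Newton}, it suffices to find a frame for this quadratic form over $R_1/J$.

The ring $R_1/J$ is a product of matrix algebras over finite fields, and its simple modules over $\overline\F_p$ are the moving ones. Consider a factor preserved by the involution, or a pair of interchanged factors, and let $S$ be a corresponding moving module. By Morita equivalence~\cite[Chapter~I, \S9]{Knus}, the form over this factor corresponds to a quadratic, alternating or hermitian space over a finite field, or to a pairing of two vector spaces. Its bilinear part has rank equal to $\rank\lambda_S$, and a $k$-frame corresponds to $k\dim S$ orthogonal hyperbolic planes. Over a finite field, any such object of rank greater than $2n$ contains $n$ orthogonal hyperbolic planes. We conclude by (3).
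\end{proof}

\subsection{Global frames}

We use three results on a simply-connected semisimple group $\mathbf G$ over a number field $K$.
\begin{itemize}
\item A projective homogeneous variety under $\mathbf G$ with points over every completion of $K$ has a $K$-point~\cite[Satz~4.3.3]{Harder}.
\item $H^1(K_v,\mathbf G)$ is trivial for every finite place $v$~\cite[Theorem~6.4]{PR}.
\item If every $K$-simple factor is noncompact at some infinite place, then $\mathbf G(K)$ is dense in the finite adelic points of $\mathbf G$~\cite[Theorem~7.12]{PR}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
A frame modulo the radical of $\lambda$ lifts to a frame in $L$. So we may assume that $L$ is a lattice in a nonsingular form $V$ over $\Q[G]$.

Write $\Q[G]=\Q[\Z_2]\times\prod_iA_i$, where the $A_i$ are simple. They are preserved by the involution, because it is positive. Accordingly $V=V_0\oplus\bigoplus_iV_i$, and $\pi$ identifies $V_0$ with the hyperbolic form. Let $K_i$ be the fixed field of the involution on the centre of $A_i$. Let $\mathbf G_i$ be the simply-connected group over $K_i$ associated with $V_i$, that is, its special unitary, symplectic or spin group. Over $\overline K_i$ it becomes $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{Spin}_n$, where $n=\rank\lambda_S$ and $S$ is a complex module belonging to $A_i$.

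We first find a rational frame. Since $e(S)\geq1$, the totally isotropic free submodules of rank $k$ in $V_i$ form a projective homogeneous variety under $\mathbf G_i$. It has points at the finite places by Proposition~\ref{prop:local}, and at the infinite places by (4). So it has a $K_i$-point, and this extends to a frame in $V_i$. Together with the standard frame of $V_0$, we obtain a frame $z$ in $V$.

Let $T$ be a finite set of primes, containing those that divide $|G|$, such that $z$ lies in $L_p$ for $p\notin T$. Set $z_p:=z$ for $p\notin T$. For $p\in T$, let $z_p$ be a frame in $L_p$ given by Proposition~\ref{prop:local}. Then $z_p$ and $z$ have the same component in $V_0$. Put $\mathbf G:=\prod_i\operatorname{Res}_{K_i/\Q}\mathbf G_i$. We claim that, after modifying $z$ and the $z_p$, each $z_p$ lies in the orbit $\mathbf G(\Q_p)z$.

Suppose $e=e(S)\geq3$. By Witt's theorem, $\mathbf G_i$ acts transitively on frames over $\overline K_i$, with stabiliser $\mathrm{SL}_e$, $\mathrm{Sp}_e$ or $\mathrm{Spin}_e$. The stabiliser is simply-connected and semisimple, so it has trivial $H^1$ at the finite places. Hence the local points of $\mathbf G_i$ act transitively on local frames, and the claim holds in this component for any choice of $z$ and $z_p$.

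It remains to treat the exceptional character $\varepsilon$, if there is one. Its component $V_\varepsilon$ is a quadratic space over $\Q$ of dimension greater than $2k$. For $p\in T$, Witt's theorem gives $g_p\in\mathrm{SO}(V_\varepsilon\otimes\Q_p)$ that carries the $\varepsilon$-component of $z$ to that of $z_p$. We need its spinor norm to be trivial.

The isometry that sends $(x_1,y_1)$ to $(tx_1,t^{-1}y_1)$ and fixes their orthogonal complement has spinor norm $t$. Apply it to the $\varepsilon$-component of $z$, with $t$ a suitable product of primes in $T$. We may then assume that the spinor norm of each $g_p$ is represented by a unit $u_p\in\widehat\Z_p^\times$. The frame $z$ still lies in $L_p$ for $p\notin T$, because there $L_p$ splits along the components of $V$.

Next choose a unit $\gamma\in\widehat\Z_p[G]$ with $\gamma\equiv1\bmod I$ and $\varepsilon(\gamma)=u_p$. For $p$ odd take $\gamma=1+(u_p-1)f$, where $f$ is the idempotent of the character $\varepsilon$ on the prime-to-$p$ part of $\langle\mu\rangle$. For $p=2$ take $\gamma=1+\frac12(u_2-1)(1-\mu)f_0$. Replace the pair $(x_1,y_1)$ in $z_p$ by $(\gamma x_1,\overline\gamma^{-1}y_1)$. This preserves the component in $V_0$ and multiplies the spinor norm of $g_p$ by $u_p$. Now $g_p$ lifts to the spin group, and the claim follows.

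Thus the set of finite adelic points $(g_p)$ of $\mathbf G$ such that $g_pz$ lies in $L_p$ for all $p$ is nonempty. It is also open. Each $V_i$ is isotropic and has $n\geq3$, so every $\Q$-simple factor of $\mathbf G$ is noncompact over $\R$. By strong approximation, the set contains some $g\in\mathbf G(\Q)$. Then $gz$ is a frame in $L$.
\end{proof}

\section{The rank and signature conditions}\label{sec:signature}

Throughout this section $A\subset N_k$ is a curve over $\Sigma$ of genus $g$, with $k\geq0$. For $\omega\in\F$ with $\omega^{2m}=1$ and $\omega\neq1$, write $H_*(\wt X;\omega)$ for homology twisted by the character $\mu\mapsto\omega$. Intersection numbers pair the coefficients $\omega$ and $\omega^{-1}$.

We will use the following elementary fact. Let $u_1,\dots,u_s$ be pairwise orthogonal vectors in a nonsingular complex hermitian space $E$, and let $U$ be their span. Then
\begin{equation}\label{eq:linear}
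b^\pm(U^\perp)\geq b^\pm(E)-\#\{i\mid\pm\,u_i\cdot u_i\geq0\}.
\end{equation}
If the $u_i$ are linearly independent, the right-hand side is nonnegative, since a semidefinite subspace has dimension at most $b^\pm(E)$.

\subsection{Characters with $\omega^m=1$}

By Lemma~\ref{lem:monodromy}, these characters extend over $Z$. They are trivial on two-sided curves in the regions, and for $m=2d$ they take the value $\omega^d$ on one-sided curves. Call a region \emph{$\omega$-essential} if $\omega$ restricts to its orientation character. For $m$ even and $\omega=-1$ in characteristic other than $2$, these are the essential regions. The next two lemmas are twisted versions of the computations in~\cite{Arnold,VZ}.

\begin{lemma}\label{lem:regions}
Let $\omega^m=1$ and $\omega\neq1$.
\begin{enumerate}
\item The intersection pairing on $H_2(Z;\omega)$ is nonsingular. If $H_1(Z;\omega^{\pm1})=0$, it has rank $2g+1+4k$, and for $\omega=e^{2\pi ij/m}$ with $0<j<m$ it has
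\[
b^+=g+1-j(m-j)+2k,\qquad b^-=g+j(m-j)+2k.
\]
\item Each $\omega$-essential region $R$ determines a class $u_R$, and the image of $H_2(\wt X;\omega)$ in $H_2(Z;\omega)$ is the annihilator of these classes.
\item Over $\C$, the $u_R$ are pairwise orthogonal and $u_R\cdot u_R=-\chi(R)$. If $H_1(\wt X;\omega)=0$, they are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of $Z$ is a circle bundle whose fibre has monodromy $\omega\neq1$. It is therefore acyclic, and the pairing is nonsingular. If $H_1(Z;\omega^{\pm1})=0$, duality shows that the homology is concentrated in degree two, and $\chi(Z)=2g+1+4k$. Rokhlin's formula~\cite{Rokhlin} gives the signature $1-2j(m-j)$. This proves (1).

The regions meet $Z$ in disjoint properly embedded surfaces, whose exterior is $\wt X$. By the Thom isomorphism, $H_2(Z,\wt X;\omega)$ has one basis element for each $\omega$-essential region. Such a region is a twisted relative cycle. Its boundary lies in the tori of $\partial Z$ over the components of $\Sigma$. These tori are acyclic, so we can close it up inside them, obtaining a class $u_R$. The components of the map $H_2(Z;\omega)\to H_2(Z,\wt X;\omega)$ are the intersection numbers with the $u_R$. This proves (2). If $H_1(\wt X;\omega)=0$, this map is onto, so the $u_R$ are independent.

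To compute intersections, choose a vector field on $\RP$ with nondegenerate zeros that is tangent to $\Sigma$ and nonzero along it. Translation by this field in the fibres of $\nu$ preserves $A$ and moves $\Sigma$ off itself within $A$. So the pushed copy of $u_R$ meets $u_{R'}$ only at zeros of the field, and only if $R=R'$. Each zero counts with minus its index, because $\RP$ is totally real. The total is $-\chi(R)$.
\end{proof}

Now let $m=2d$ and $\omega=-1$, in characteristic other than $2$. Let $Y\to N_k$ be the double cover branched along $A$. Near $\Sigma$ it has the form $w\mapsto w^2$ in the normal direction, and $c$ lifts to $w\mapsto\pm\overline w$. So $c$ has two lifts $c_\pm$, which are involutions fixing the closures of the preimages of $B_\pm$. They act on $E:=H_2(Z;-1)$, where $c_-=-c_+$. Write $E_\pm$ for the subspace fixed by $c_\pm$, so that $E=E_+\oplus E_-$ orthogonally.

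\begin{lemma}\label{lem:double}
If $R\subset B_\pm$ is essential, then $u_R\in E_\pm$. If $\F=\C$ and $H_1(Z;-1)=0$, then
\[
b^+(E_\pm)=\tfrac12(d-1)(d-2)+k,\qquad b^-(E_\pm)=\tfrac32d(d-1)+\chi(B_\pm)+k.
\]
\end{lemma}

\begin{proof}
The preimage of $R$ is fixed pointwise by $c_\pm$, which gives the first statement.

We have $b_1(Y)=0$ and $H_2(Y;\C)=H_2(N_k;\C)\oplus E$. On $H_2(N_k)$, the involution $c$ negates the class of a line and interchanges the stabilising summands in pairs. So its trace and its equivariant signature there are both $-1$. The fixed surface of $c_\pm$ has Euler characteristic $2\chi(B_\pm)$, and the vector field used above shows that its normal Euler number is $-2\chi(B_\pm)$.

By the Lefschetz formula, the trace of $c_\pm$ on $E$ is $2\chi(B_\pm)-1$. By the $G$-signature theorem, its equivariant signature on $E$ is $1-2\chi(B_\pm)$. Hence its trace is $0$ on the positive part of $E$ and $2\chi(B_\pm)-1$ on the negative part. By Lemma~\ref{lem:regions}, these parts have dimensions $(d-1)(d-2)+2k$ and $3d(d-1)+1+2k$. The formulas follow.
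\end{proof}

We can now show that the inequalities are necessary.

\begin{proposition}\label{prop:necessary}
Let $A\subset\CP$ be a locally flat flexible curve of degree $m$ and type~II.
\begin{enumerate}
\item If $m$ is even, then \eqref{eq:Arnold} and \eqref{eq:Petrovsky} hold.
\item If $m\geq7$ is odd, then $\ell\leq g-1$. If moreover $A$ is simple or $m$ is a prime power, there are fewer than $\frac14(m-3)^2$ nonempty ovals.
\end{enumerate}
\end{proposition}

\begin{proof}
We first note that $H_1(\wt X;\omega)=0$ for complex $\omega\neq1$ if $A$ is simple or if the order of $\omega$ is a power of a prime $p$. In the first case this is the homology of a cyclic group with nontrivial coefficients. In the second we use a standard fact: if a pair of finite complexes has no homology over $\F_p$ in degrees at most one, the same holds with coefficients twisted by a complex character of $p$-power order (see~\cite[\S1]{Gilmer81}). It applies to the pair formed by $\wt X$ and a meridian, by Lemma~\ref{lem:monodromy}(1), and the meridian itself is acyclic. In either case $H_1(Z;\omega)=0$ as well, since $\pi_1(\wt X)\to\pi_1(Z)$ is onto.

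So in these cases the classes $u_R$ are linearly independent. For $m$ even, take $\omega=-1$ and apply the observation following~\eqref{eq:linear} to $E_\pm$. By Lemma~\ref{lem:double}, this gives (1).

For $m$ odd, $\ell\leq g-1$ follows from~\eqref{eq:crosscaps}. Take $j=\frac12(m-1)$, so that $\omega$ has order $m$ and $b^+=\frac14(m-3)^2$. All regions are orientable, so at most $\frac14(m-3)^2$ of them have $\chi\leq0$. If $\ell\geq1$, these include the region just inside each nonempty oval, and also the region outside all ovals. This gives (2).
\end{proof}

\subsection{Characters with $\omega^m=-1$}

These characters do not extend over $Z$. We show that they impose no condition on $\Sigma$.

\begin{lemma}\label{lem:oddchar}
Suppose that $A$ is smooth, and that either $m\geq7$ is odd or $m\geq4$ is even. Let $\omega^m=-1$, in characteristic other than $2$. Then the pairing on $H_2(\wt X;\omega)$ has rank at least $4k+2g-3$. Over $\C$ it has $b^\pm\geq2k$.
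\end{lemma}

\begin{proof}
Choose a normal vector field to $\Sigma$ in $\RP$ that has no zeros on the ovals and one transverse zero on the one-sided component, if there is one. Extend it by a bump function and use it to push $\RP$ to a surface $P$. Then $P$ is disjoint from $A$ for $m$ even, and meets it transversely once for $m$ odd. Let $X'\supset\wt X$ be the exterior of $A\cup P$.

We first compare $X'$ with $\wt X$. They differ only near $\Sigma$. In a normal $3$-ball to $\Sigma$, the surfaces $A$ and $\RP$ are two crossing arcs, whose complement retracts to a four-punctured sphere $\Pi$. Separating the arcs adds a $2$-cell to $\Pi$, along a curve that encloses the two punctures coming from $A$. This curve is nullhomologous in $\wt X$, so $\omega$ extends over $X'$. The meridian of $P$ has monodromy $\omega^m=-1$.

Near an oval, the pair $(X',\wt X)$ is a product with a circle. This circle has monodromy $-1$ by Lemma~\ref{lem:monodromy}(3), so ovals do not contribute to $H_*(X',\wt X;\omega)$. Near the one-sided component, the pair has a relative cell structure with two $2$-cells, one for each way of separating the arcs, and one $3$-cell. Therefore the image of $H_2(\wt X;\omega)$ in $H_2(X';\omega)$ has codimension at most two for $m$ odd, and zero for $m$ even.

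The boundary of $X'$ is acyclic, so the pairing on $H_2(X';\omega)$ is nonsingular. Its rank is at least $\chi(X')$, which equals $2g+4k+1$ for $m$ odd and $2g+4k$ for $m$ even. Passing to subspaces of codimension at most two lowers the rank by at most four. This gives the rank bound.

Now let $\omega=e^{\pi ij/m}$, with $j$ odd and $0<j<2m$. We claim that the twisted signature of $X'$ is
\begin{equation}\label{eq:sigodd}
\sigma=1-\tfrac12j(2m-j)+\tfrac12.
\end{equation}
For $m$ even, apply the $G$-signature theorem to the $2m$-fold cyclic cover of $N_k$ that is branched to order $2m$ along $A$ and to order two along $P$. The first two terms are those of Rokhlin's formula. The last is $-\frac12$ times the normal Euler number of $P$, which is $-1$.

For $m$ odd, take two copies of $(N_k,A,P)$. In each, remove a ball around the intersection point, in which $A=\{w=0\}$ and $P=\{z=0\}$. Glue the boundary spheres by $(z,w)\mapsto(\overline z,w)$. This map preserves the meridian of $A$ and inverts that of $P$, so the characters match. We obtain disjoint surfaces $A\#A$ and $P\#P$ in $N_k\#N_k$, and the previous computation gives twice the right-hand side of~\eqref{eq:sigodd}. Their exterior consists of two copies of $X'$ glued along the exterior of a Hopf link, which is acyclic. So its signature is $2\sigma$, proving the claim.

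Finally we use $b^\pm(X';\omega)\geq\frac12(\chi(X')\pm\sigma)$. Since $\sigma\leq0$, we get $b^-(X';\omega)\geq2k+g$. For $m$ odd, $j(2m-j)\leq m^2$ gives $b^+(X';\omega)\geq2k+\frac14(m-3)^2\geq2k+4$. For $m$ even, $j(2m-j)\leq m^2-1$ gives $b^+(X';\omega)\geq2k+\frac14(m-2)(m-4)\geq2k$. The codimension bounds complete the proof.
\end{proof}

\subsection{The hypotheses of the splitting theorem}

\begin{proposition}\label{prop:hypotheses}
Suppose that $\Sigma$ satisfies the inequalities of Theorem~\ref{thm:odd}, or those of Theorem~\ref{thm:even} together with $\ell\leq g-2$. Let $A\subset N_k$ be a curve as in Proposition~\ref{prop:stable}. Then the equivariant intersection form $\lambda$ on $L:=\pi_2(X)$ satisfies the hypotheses of Theorem~\ref{thm:splitting}.
\end{proposition}

\begin{proof}
For an immersed sphere $x$, the element $\lambda(x,x)$ is the sum of its self-intersection number, the conjugate of that number, and its normal Euler number. The Euler number is even because $\wt W_k$ has even intersection form. This gives hypothesis (1).

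The Hurewicz map $L\to H_2(\wt X)$ is onto, since $H_2(\Z_{2m})=0$. The image of $H_2(\wt X)$ in $H_2(\wt W_k)$ consists of the classes with zero intersection with $A$. This is the hyperbolic $\Z[\Z_2]$-form spanned by the stabilising summands, which gives (2).

Let $S$ be a moving module. Then $H_*(\langle\mu\rangle;S)=0$, so $H_*(G;S)=0$ and $L\otimes_\Lambda S\to H_2(X;S)$ is onto. Hence $\lambda_S$ has the same rank and the same $b^\pm$ as the intersection pairing on $H_2(X;S)$. Either $S$ is two-dimensional and induced from a character $\omega\neq\pm1$ of $\langle\mu\rangle$, in which case $H_2(X;S)=H_2(\wt X;\omega)$, or it is one of the two summands of the module induced from $\omega=-1$. Since $\pi_1(Z)$ is cyclic, $H_1(Z;\omega)=0$ whenever $\omega^m=1$ and $\omega\neq1$. We verify (3)--(5) in three cases.

\smallskip\noindent\emph{Case 1: $\omega^m=1$ and $\omega\neq\pm1$.}
This includes all moving modules in characteristic two. By Lemma~\ref{lem:regions}, we restrict a nonsingular pairing of rank $2g+1+4k$ to subspaces of codimension at most $\ell+1$. Hence
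\[
e(S)\geq2(g-\ell)-1\geq1.
\]
Over $\C$, let $n$ be the number of regions with $\chi\leq0$. By~\eqref{eq:linear},
\[
b^+-2k\geq g+1-j(m-j)-n,\qquad b^--2k\geq g+j(m-j)-\ell-1\geq m-1\geq3.
\]
For $m$ odd, $g+1-j(m-j)\geq\frac14(m-3)^2\geq n$. For $m=2d$ we have $j\neq d$, so
\[
g+1-j(m-j)\geq(d-1)(d-2)+1\geq n
\]
by~\eqref{eq:Arnold}, since at most one region is inessential. Thus $b^\pm\geq2k$ and $e(S)\geq3$.

\smallskip\noindent\emph{Case 2: $\omega^m=-1\neq1$.}
If $S$ is two-dimensional, Lemma~\ref{lem:oddchar} gives $e(S)\geq2g-3\geq3$ and $b^\pm\geq2k$. Otherwise $m$ is odd and $\omega=-1$. The two summands send $r$ to the two square roots of $-1$, so they are dual to each other, and complex conjugate over $\C$. Each therefore accounts for half of the rank and half of $b^\pm$. So $e(S)\geq g-1\geq3$ and $b^\pm\geq k$.

\smallskip\noindent\emph{Case 3: $m=2d$ and $\omega=-1\neq1$.}
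The two summands are the characters $\varepsilon_\pm\colon G\to\{\pm1\}$ that correspond to $E_\pm$. The image of $H_2(X;\varepsilon_\pm)$ in $E_\pm$ is the annihilator of the classes $u_R$ with $R\subset B_\pm$ essential. By~\eqref{eq:linear} and Lemma~\ref{lem:double}, the inequalities \eqref{eq:Arnold} and \eqref{eq:Petrovsky} give $b^\pm\geq k$ for both characters.

The twisted homology of $Z$ is concentrated in degree two in every characteristic other than $2$. So $\dim E_\pm$ does not depend on the characteristic, and by Lemma~\ref{lem:double} it equals $g+\chi(B_\pm)+2k$. Let $a$ be the number of regions in $B_+$, and set $b:=\ell-a$. Then $B_-$ has $b+1$ regions, $\chi(B_+)=a-b$ and $\chi(B_-)=1-a+b$. In every such characteristic we obtain
\[
e(\varepsilon_+)\geq g+\chi(B_+)-2a=g-\ell\geq2,\qquad
e(\varepsilon_-)\geq g+\chi(B_-)-2(b+1)=g-\ell-1\geq1.
\]

It remains to show that $e(\varepsilon_+)\geq3$ over $\C$, so that only $\varepsilon_-$ can be exceptional. Let $a_0$ be the number of annuli among the regions of $B_+$. Adding the two inequalities~\eqref{eq:linear} gives $e(\varepsilon_+)\geq(g-\ell)+(a-a_0)$, which suffices if $a>a_0$. If $a=a_0$, then $\chi(B_+)=0$ and $\ell=2a$. In that case~\eqref{eq:Arnold} gives $\ell\leq(d-1)(d-2)$, so $g-\ell\geq d^2-1\geq3$.
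\end{proof}

\section{Proof of the main theorems}\label{sec:main}

We need two consequences of Freedman's work.
\begin{itemize}
\item Let $X$ be a connected oriented $4$-manifold with finite fundamental group, possibly with boundary. If $\pi_2(X)$ contains a $k$-frame, then $X\cong X_0\#^k(S^2\times S^2)$ for some $X_0$. This is the hyperbolic embedding theorem; see~\cite{FQ} and~\cite[Section~2.1]{PRT}.
\item Two locally flat projective planes in $S^4$ with knot group $\Z_2$ and the same normal Euler number are related by an orientation-preserving homeomorphism of $S^4$~\cite{Lawson}; see also~\cite{COPowell}.
\end{itemize}

\begin{proposition}\label{prop:destabilise}
Let $A\subset N_k$ be a curve over $\Sigma$ of genus $g$ with $\pi_1(X)=G$. If $\pi_2(X)$ contains a $k$-frame, then $\Sigma$ is the real part of a simple locally flat flexible curve of degree $m$ and type~II.
\end{proposition}

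\begin{proof}
Write $X\cong X_0\#^k(S^2\times S^2)$, and glue the tubular neighbourhood of $F$ back to $X_0$. This gives a manifold $W_0\supset F$ with $\partial W_0=\partial W$ and $W_0\#^k(S^2\times S^2)\cong W_k$. Let $N_0'$ be the union of its double cover with $\nu$. It carries an involution with fixed set $\RP$, and it contains an invariant copy of $A$. The genus of $A$, the intersection $A\cap\nu$, the connectedness of $A\sm\Sigma$ and the number $A\cdot A=m^2$ are unchanged. The complement of $A\cup\RP$ still has fundamental group $\Z_{2m}$.

It remains to identify $N_0'$ with $\CP$, equivariantly and by the identity near $\RP$. Recall that $W\cup\nu/c=\CP/c$ is the $4$-sphere~\cite{Kuiper}. So $W_0\cup\nu/c$ is simply-connected and has Euler characteristic two, and by Freedman's theorem it is also a $4$-sphere. In both spheres, $\RP$ has knot group $\Z_2$ and tubular neighbourhood $\nu/c$. The two pairs are therefore homeomorphic, preserving orientations.

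By uniqueness of normal bundles~\cite[Section~9.3]{FQ}, we may assume that the homeomorphism restricts to an orthogonal bundle automorphism of $\nu/c$. Every homeomorphism of $\RP$ is isotopic to the identity, so we may also assume that this automorphism covers the identity. It then acts by rotations on the fibres. Lifting to the double branched covers gives an equivariant homeomorphism $N_0'\to\CP$ that restricts to a fibrewise rotation of $\nu$.

Fibrewise rotations of $T\RP$ are classified up to homotopy by the group $H^1(\RP;\Z^w)\cong\Z_2$, where $w$ is the orientation character. The two classes are represented by $\pm\mathrm{id}$, and $-\mathrm{id}$ is the restriction of $c$. After an equivariant isotopy, and composing with $c$ if necessary, the homeomorphism is the identity on $\nu$.

The image of $A$ has self-intersection $m^2$, so with a suitable orientation it has degree $m$. It is the required curve.
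\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:even}]
The inequalities are necessary by Proposition~\ref{prop:necessary}. Conversely, assume that they hold. Proposition~\ref{prop:stable} gives a curve over $\Sigma$ of genus $g$ in some $N_k$, with $\pi_1(X)=G$. By Proposition~\ref{prop:hypotheses} and Theorem~\ref{thm:splitting}, the module $\pi_2(X)$ contains a $k$-frame. Proposition~\ref{prop:destabilise} then yields a simple locally flat flexible curve of degree $m$ and type~II with real part $\Sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I.~Arnold, \emph{On the arrangement of ovals of real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integral quadratic forms}, Funct. Anal. Appl. \textbf{5} (1971), 169--176.

\bibitem{CTX} J.-L.~Colliot-Th\'el\`ene and F.~Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

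\bibitem{COP} A.~Conway, P.~Orson and M.~Pencovitch, \emph{Simply slicing knots}, arXiv preprint, 2025.

\bibitem{COPowell} A.~Conway, P.~Orson and M.~Powell, \emph{Unknotting nonorientable surfaces}, arXiv:2306.12305.

\bibitem{DK} A.~Degtyarev and V.~Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys \textbf{55} (2000), 735--814.

\bibitem{FKV} S.~Finashin, M.~Kreck and O.~Viro, \emph{Non-diffeomorphic but homeomorphic knottings of surfaces in the $4$-sphere}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 157--198.

\bibitem{FK} M.~Freedman and R.~Kirby, \emph{A geometric proof of Rochlin's theorem}, Proc. Sympos. Pure Math. \textbf{32}, Part~2, Amer. Math. Soc., 1978, 85--97.

\bibitem{FQ} M.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{Gilmer81} P.~Gilmer, \emph{Configurations of surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981), 353--380.

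\bibitem{Gilmer92} P.~Gilmer, \emph{Real algebraic curves and link cobordism}, Pacific J. Math. \textbf{153} (1992), 31--69.

\bibitem{HK} I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. \textbf{443} (1993), 21--47.

\bibitem{Harder} G.~Harder, \emph{Bericht \"uber neuere Resultate der Galoiskohomologie halbeinfacher Gruppen}, Jber. Deutsch. Math.-Verein. \textbf{70} (1968), 182--216.

\bibitem{Knus} M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings}, Springer, 1991.

\bibitem{Kuiper} N.~Kuiper, \emph{The quotient space of $\C P(2)$ by complex conjugation is the $4$-sphere}, Math. Ann. \textbf{208} (1974), 175--177.

\bibitem{Lai} H.-F.~Lai, \emph{Characteristic classes of real manifolds immersed in complex manifolds}, Trans. Amer. Math. Soc. \textbf{172} (1972), 1--33.

\bibitem{Lawson} T.~Lawson, \emph{Detecting the standard embedding of $\RP$ in $S^4$}, Math. Ann. \textbf{267} (1984), 439--448.

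\bibitem{LW90} R.~Lee and D.~Wilczy\'nski, \emph{Locally flat $2$-spheres in simply connected $4$-manifolds}, Comment. Math. Helv. \textbf{65} (1990), 388--412.

\bibitem{LW93} R.~Lee and D.~Wilczy\'nski, \emph{Representing homology classes by locally flat $2$-spheres}, $K$-Theory \textbf{7} (1993), 333--367.

\bibitem{LW97} R.~Lee and D.~Wilczy\'nski, \emph{Representing homology classes by locally flat surfaces of minimum genus}, Amer. J. Math. \textbf{119} (1997), 1119--1137.

\bibitem{Orevkov} S.~Orevkov, \emph{Algebraically unrealizable complex orientations of real plane pseudoholomorphic curves}, Geom. Funct. Anal. \textbf{31} (2021), 930--947.

\bibitem{Pencovitch} M.~Pencovitch, \emph{Simple slice surfaces}, arXiv:2609.22924.

\bibitem{Petrovsky} I.~Petrovsky, \emph{On the topology of real plane algebraic curves}, Ann. of Math. \textbf{39} (1938), 189--209.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

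\bibitem{PRT} M.~Powell, A.~Ray and P.~Teichner, \emph{The $4$-dimensional disc embedding theorem and dual spheres}, arXiv:2006.05209.

\bibitem{Rokhlin} V.~A.~Rokhlin, \emph{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. \textbf{5} (1971), 39--48.

\bibitem{Rudolph} L.~Rudolph, \emph{Some topologically locally-flat surfaces in the complex projective plane}, Comment. Math. Helv. \textbf{59} (1984), 592--599.

\bibitem{Viro} O.~Viro, \emph{Progress in the topology of real algebraic varieties over the last six years}, Russian Math. Surveys \textbf{41} (1986), no.~3, 55--82.

\bibitem{VZ} O.~Viro and V.~Zvonilov, \emph{An inequality for the number of nonempty ovals of a curve of odd degree}, St. Petersburg Math. J. \textbf{4} (1993), 539--548.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\end{thebibliography}

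\end{document}
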